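\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sm}{sum}

\title{Equal-sum partitions with prescribed part sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of $\{1,\dots,n\}$ into $k$ parts with prescribed sizes and prescribed sums. We prove that the obvious linear conditions on the sums are sufficient whenever every part has at least $70$ elements. For equal sums these conditions reduce to the slack condition, which Kotlar conjectured to characterize the distance magic complete multipartite graphs, and which is known to be insufficient for some instances with parts of size two. Our result proves the conjecture for all $k$ and all $n\ge 138k$. In particular, for each $k$ it has at most finitely many exceptions. The method resembles one used for the discrete Colonel Blotto game: we solve a relaxed problem, account separately for the congruence that it misses, and assemble the solution from small blocks.
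\end{abstract}

\section{Introduction}

The equal-sum partition problem asks whether the numbers $1,\dots,n$ can be divided into $k$ parts of given sizes $p_1\le\dots\le p_k$ so that all parts have the same sum. That sum has to be $s=n(n+1)/(2k)$, so $s$ must be an integer. Moreover, the $j$ smallest parts cannot collect more than they would by taking the largest numbers. This gives the \emph{slack condition}
\begin{equation}\label{eq:slack}
\sum_{i=1}^{p_1+\dots+p_j}(n+1-i)\ \ge\ js\qquad\text{for } j=1,\dots,k.
\end{equation}

The problem comes from graph labeling. A graph on $n$ vertices is \emph{distance magic} if its vertices can be numbered $1,\dots,n$ so that all vertices have the same sum of numbers on their neighbors; see the survey of \citet{AFK11}. A complete multipartite graph is distance magic exactly when its part sizes admit an equal-sum partition. The version with arbitrary prescribed sums asks which vectors can occur as the rank sums of $k$ samples, the quantities on which the test of \citet{KW52} is based.

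\citet{MRS03} solved the problem for two and three parts and for parts of equal size; two parts were also treated by \citet{Beena09}. \citet{Kotlar16} solved it for four parts. He conjectured that, when $p_1\ge2$, integrality of $s$ and condition~\eqref{eq:slack} suffice for every $k$. \citet{EHK24} refuted this with an infinite family of instances that have parts of size two, and left the characterization open. A later preprint \citep{HK} gives counterexamples for all rational ratios $2<n/k<24/7$ and shows that \eqref{eq:slack} characterizes a fractional relaxation. By randomized rounding it also proves solvability when $k$ is fixed, $n$ is large, all sizes are linear in $n$, and \eqref{eq:slack} holds in a strong sense.\footnote{The authorship and content of this preprint are reported from memory. No proof below depends on it, or on the other papers cited in this paragraph.} When only the sums are prescribed, and the sizes are free, see \citet{CFWZ05}.

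Closely related objects appear in the discrete Colonel Blotto game, where a mixed strategy is a matrix with prescribed entries and constant row sums. \citet{Hart08} obtains such matrices by solving a relaxation and then implementing its solution. \citet{Dziubinski25} treats cases in which a parity obstruction prevents implementation. He adds to the relaxation the constraint that parity forces, and implements the new solution by composing small blocks. Our approach to the partition problem has a similar outline.

\subsection{Our contribution}

We allow arbitrary prescribed sums $s_1,\dots,s_k$ and show that the necessary linear conditions, stated in Section~\ref{sec:def}, are sufficient in two cases:
\begin{enumerate}
\item all sizes and all sums are divisible by $3$, and all sizes are at least $6$;
\item all sizes are at least $70$.
\end{enumerate}
The second case is the main result. It puts no restriction on the number of parts or on the ratios of their sizes, and it includes instances in which the inequalities are tight or nearly tight. Condition~\eqref{eq:slack} forces $p_1>n/(2k)$, so the result settles the equal-sum problem for all $n\ge138k$. To our knowledge, no bound beyond which \eqref{eq:slack} suffices was previously known for any $k\ge5$.

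We do not solve the problem for all sizes. The bound $70$ cannot be lowered to $2$, and we do not know whether it can be lowered to $3$. Table~\ref{tab} shows the state of the equal-sum problem.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
\textbf{Instances with integer $s$} & \textbf{Is \eqref{eq:slack} sufficient?} & \textbf{Source}\\
\hline\hline
$p_1\ge2$; $k\le3$ or equal sizes & yes & \citet{MRS03}\\ \hline
$p_1\ge2$; $k=4$ & yes & \citet{Kotlar16}\\ \hline
fixed $k$, linear sizes, strong slack & yes, for large $n$ & \citet{HK}\\ \hline
$p_1\ge70$, or $n\ge138k$ & yes & this paper\\ \hline
$p_1\ge6$; $3\mid s$ and $3\mid p_r$ for all $r$ & yes & this paper\\ \hline
$3\le p_1\le69$, in general & open & \\ \hline
$p_1=2$, in general & no & \citet{EHK24}\\ \hline
\end{tabular}
\caption{The equal-sum partition problem.}\label{tab}
\end{table}

Several ideas are borrowed. Reaching a vector of sums by unit transfers is a standard device in majorization, used for example in proofs of the theorem of \citet{Landau53}. Our proof that a transfer exists is in the style of the alternating trees of \citet{Haxell95}. Regrouping a multiset of scores into permutations was used for Borda elections by \citet{DKNW11}, and distributing a share of the scores in sorted order resembles the greedy rule of \citet{ZPR09}. The use of three copies of each value is suggested by \citet{MWW19}, who show that convex order characterizes the sums of three or more uniform random variables, but not of two.

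Section~\ref{sec:def} states the problem. Section~\ref{sec:analysis} introduces the relaxation and then treats the divisible cases, the general case and equal sums, in this order. Section~\ref{sec:disc} discusses what remains. The longer proofs are in the Appendix.

\section{Definition of the problem}\label{sec:def}

Write $[n]=\{1,\dots,n\}$, and let $\sm X$ be the sum of a finite set $X$ of integers. An \emph{instance} $(p,s)$ consists of positive integers $p_1,\dots,p_k$ with total $n$, and real numbers $s_1,\dots,s_k$. From now on the parts may be listed in any order. The instance is \emph{integral} if all $s_r$ are integers. It is \emph{realizable} if $[n]$ has a partition $A_1,\dots,A_k$ with $|A_r|=p_r$ and $\sm A_r=s_r$ for all $r$.

For $I\subseteq[k]$ put $p(I)=\sum_{r\in I}p_r$ and $s(I)=\sum_{r\in I}s_r$. The \emph{slack} of $I$ is
\[
\sigma(I)=s(I)-\binom{p(I)+1}{2}.
\]
The instance is \emph{admissible} if $\sigma(I)\ge0$ for all $I$ and $\sigma([k])=0$. Any $q$ distinct positive integers sum to at least $\binom{q+1}{2}$, so every realizable instance is integral and admissible. Our question is when the converse holds.

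\section{Analysis}\label{sec:analysis}

We measure an instance against the partition of $[n]$ into consecutive intervals. Let
\[
P_r=p_1+\dots+p_r,\qquad B_r=\{P_{r-1}+1,\dots,P_r\},\qquad D_r=\sigma([r]),
\]
with $P_0=D_0=0$. For a sequence $X_0,\dots,X_k$ write $\Delta X(I)=\sum_{r\in I}(X_r-X_{r-1})$. An \emph{inversion} of $I$ is a pair $u<r$ with $u\notin I$ and $r\in I$. Let $\inv_p(I)$ be the sum of $p_up_r$ over all inversions of $I$. The sets with no inversions are the \emph{prefixes} $[r]$, $0\le r\le k$.

\begin{observation}\label{obs:id}
For every instance, every $r$ and every $I\subseteq[k]$,
\[
s_r=\sm B_r+D_r-D_{r-1}\qquad\text{and}\qquad \sigma(I)=\inv_p(I)+\Delta D(I).
\]
\end{observation}

The first identity is the definition of $D_r$ rewritten. The second follows from it, because the intervals $B_r$, $r\in I$, have total sum $\binom{p(I)+1}{2}+\inv_p(I)$.

Call an instance \emph{sorted} if $s_1/p_1\le\dots\le s_k/p_k$. In a sorted instance only prefixes can have small slack.

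\begin{proposition}\label{pr:half}
If $(p,s)$ is sorted and $D_r\ge0$ for all $r$, then $\sigma(I)\ge\frac12\inv_p(I)$ for all $I\subseteq[k]$.
\end{proposition}

In particular, admissibility can be tested by sorting the parts and checking the $k$ prefixes.

\subsection{The general approach}

We relax the problem by merging three consecutive numbers into one value that may be used three times. Let $m_1,\dots,m_k$ be positive integers with total $M$. An \emph{array} has $k$ rows; row $r$ has $3m_r$ cells, and each cell holds a value in $[M]$. The array is \emph{balanced} if every value occurs exactly three times. For this relaxation the linear conditions suffice.

\begin{proposition}\label{pr:array}
Let $m_r\ge2$ for all $r$, and let $t_1,\dots,t_k$ be integers such that $(m,t/3)$ is admissible. Then there is a balanced array with row sums $t_1,\dots,t_k$.
\end{proposition}

A balanced array can be implemented on any equally spaced family of triples.

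\begin{observation}\label{obs:impl}
Let $a\ge3$ and $b$ be integers, and let $T_v=\{av+b-1,\,av+b,\,av+b+1\}$. If there is a balanced array with row sums $t_r$, then $T_1\cup\dots\cup T_M$ has a partition into parts of sizes $3m_r$ and sums $at_r+3bm_r$.
\end{observation}

To see this, divide every row into groups of three cells. The cells are the edges of a $3$-regular bipartite multigraph between groups and values. By the theorem of \citet{Konig16}, every regular bipartite multigraph is a disjoint union of perfect matchings. So the cells can be colored $-1,0,1$ with each color appearing once in each group and once at each value. Replace a cell of value $v$ and color $c$ by the number $av+b+c$. The colors cancel within each row.

\subsection{The divisible cases}

With $a=3$ and $b=-1$ the triples tile $[3M]$, and the relaxation loses only a congruence.

\begin{theorem}\label{th:div}
Suppose that $p_r\ge6$, $3\mid p_r$ and $3\mid s_r$ for all $r$. Then $(p,s)$ is realizable if and only if it is admissible.
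\end{theorem}

\begin{proof}
Let $(p,s)$ be admissible, and put $m_r=p_r/3$ and $t_r=s_r/3+m_r$. The slack of any set in $(p,s)$ is $9$ times its slack in $(m,t/3)$. Apply Proposition~\ref{pr:array} and Observation~\ref{obs:impl}.
\end{proof}

\subsection{Beyond the divisible cases}

To reach all residues we keep some numbers out of the relaxation. In this section $a=5$ and $b=-2$, so that
\[
T_v=\{5v-3,\,5v-2,\,5v-1\}.
\]
Consecutive triples are separated by the pairs $\{5v,5v+1\}$. Redistributing the triples by Observation~\ref{obs:impl} changes the sums by multiples of $5$, and we use the pairs to set the residues beforehand. The next proposition does this at one boundary between parts.

\begin{proposition}\label{pr:res}
Let $P\ge20$ be an integer, and let $j$ be the integer nearest to $P/5$. For every residue class modulo $5$ there is a set $L$ of $P$ positive integers such that
\begin{enumerate}
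\item $[P-17]\subseteq L\subseteq[P+17]$;
\item $L$ contains $T_1,\dots,T_j$ and is disjoint from $T_v$ for $v>j$;
\item $\sm L-\binom{P+1}{2}$ lies between $0$ and $31$ and belongs to the given class.
\end{enumerate}
\end{proposition}

Setting the residues therefore uses at most $31$ units of slack at each boundary. It also leaves the numbers outside the triples in almost sorted order, so the triples must do nearly all the remaining work. They make up $3/5$ of the numbers, and Proposition~\ref{pr:half} says that $1/2$ would be enough. For large parts the difference covers all rounding errors.

\begin{proposition}\label{pr:wide}
Let $(p,s)$ be integral and admissible, with $p_r\ge64$ for all $r$. If $\sigma(I)\ge31$ for every nonempty proper subset $I$ of $[k]$, then $(p,s)$ is realizable.
\end{proposition}

A boundary with slack at most $30$ can be realized exactly by a block of eleven numbers, after which its two sides are independent. This removes the assumption on the slack.

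\begin{theorem}\label{th:main}
Suppose that $p_r\ge70$ for all $r$. Then $(p,s)$ is realizable if and only if it is integral and admissible.
\end{theorem}

\subsection{The case of equal sums}

\begin{theorem}\label{th:equal}
Let $k\ge2$, and let $p_1\le\dots\le p_k$ be positive integers with total $n$. Suppose that $p_1\ge70$ or $n\ge138k$. Then the following are equivalent:
\begin{enumerate}
\item $[n]$ has a partition into parts of sizes $p_1,\dots,p_k$ with equal sums;
\item the complete multipartite graph $K_{p_1,\dots,p_k}$ is distance magic;
\item $s=n(n+1)/(2k)$ is an integer and \eqref{eq:slack} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The sum over the neighbors of a vertex is $\binom{n+1}{2}$ minus the sum of its own part, so (1) and (2) are equivalent. We saw in the Introduction that (1) implies (3).

Assume (3). Taking $j=1$ in \eqref{eq:slack} gives $p_1n\ge s$, that is, $p_1\ge(n+1)/(2k)$. If $n\ge138k$, this yields $p_1>69$. So $p_1\ge70$ under either hypothesis.

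List the parts by decreasing size, each with sum $s$. This instance is sorted. Since $ks=\binom{n+1}{2}$, the slack of the $k-j$ largest parts equals the left side of \eqref{eq:slack} minus its right side. By Proposition~\ref{pr:half} the instance is admissible, and Theorem~\ref{th:main} gives (1).
\end{proof}

Some hypothesis is needed, as an example of \citet{EHK24} shows. Take $n=39$ and $k=13$, with nine parts of size $2$ and further parts of sizes $3,3,5,10$. Then $s=60$ and \eqref{eq:slack} holds. The parts of size $2$ must be $\{21,39\},\dots,\{29,31\}$, which leaves $[20]\cup\{30\}$. Three numbers from $[20]$ sum to at most $57$, so both parts of size $3$ would need the number $30$.

\section{Discussion}\label{sec:disc}

Theorem~\ref{th:equal} confines the failure of Kotlar's conjecture to instances whose average part size is below an absolute constant. For each $k$ it characterizes the distance magic complete $k$-partite graphs, apart from the finitely many with fewer than $138k$ vertices. Theorem~\ref{th:main} shows that equality of the sums plays no role in this. For samples of size at least $70$, every integer vector that satisfies the linear conditions is a vector of rank sums.

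The constant $70$ comes from the gap between $3/5$ and $1/2$, and we have not optimized it. Theorem~\ref{th:div} suggests that the true threshold is much smaller. Reaching parts of size $3$ would need a different treatment of residues, because such parts have no numbers to set aside.

In the range of Theorem~\ref{th:main}, existence of a partition is decided with $O(k\log k)$ arithmetic operations. Our proof of Proposition~\ref{pr:array} uses an extremal choice, however, and we do not claim a polynomial-time method for finding the partition.

\begin{thebibliography}{99}\small

\bibitem[Arumugam et~al.(2011)]{AFK11}
Arumugam, S., D.~Fron\v{c}ek, and N.~Kamatchi (2011), ``Distance magic graphs---a survey.'' \emph{Journal of the Indonesian Mathematical Society}, special edition, 11--26.

\bibitem[Beena(2009)]{Beena09}
Beena, S. (2009), ``On $\Sigma$ and $\Sigma'$ labelled graphs.'' \emph{Discrete Mathematics}, 309, 1783--1787.

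\bibitem[Chen et~al.(2005)]{CFWZ05}
Chen, F.-L., H.-L. Fu, Y.~Wang, and J.~Zhou (2005), ``Partition of a set of integers into subsets with prescribed sums.'' \emph{Taiwanese Journal of Mathematics}, 9, 629--638.

\bibitem[Davies et~al.(2011)]{DKNW11}
Davies, J., G.~Katsirelos, N.~Narodytska, and T.~Walsh (2011), ``Complexity of and algorithms for Borda manipulation.'' \emph{Proceedings of AAAI 2011}; arXiv:1105.5667.

\bibitem[Dziubi\'nski(2025)]{Dziubinski25}
Dziubi\'nski, M. (2025), ``Non-symmetric discrete Colonel Blotto game.'' arXiv:2511.10827.

\bibitem[Ebrahem et~al.(2024)]{EHK24}
Ebrahem, E., S.~Hoory, and D.~Kotlar (2024), ``An infinite family of counterexamples to a conjecture on distance magic graphs.'' arXiv preprint.

\bibitem[Hart(2008)]{Hart08}
Hart, S. (2008), ``Discrete Colonel Blotto and General Lotto games.'' \emph{International Journal of Game Theory}, 36, 441--460.

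\bibitem[Haxell(1995)]{Haxell95}
Haxell, P.~E. (1995), ``A condition for matchability in hypergraphs.'' \emph{Graphs and Combinatorics}, 11, 245--248.

\bibitem[Hoory and Kotlar(n.d.)]{HK}
Hoory, S. and D.~Kotlar (n.d.), preprint on the equal sum partition problem (see footnote~1).

\bibitem[K\H{o}nig(1916)]{Konig16}
K\H{o}nig, D. (1916), ``\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre.'' \emph{Mathematische Annalen}, 77, 453--465.

\bibitem[Kotlar(2016)]{Kotlar16}
Kotlar, D. (2016), ``Distance magic labeling in complete 4-partite graphs.'' \emph{Graphs and Combinatorics}, 32, 1027--1038.

\bibitem[Kruskal and Wallis(1952)]{KW52}
Kruskal, W.~H. and W.~A. Wallis (1952), ``Use of ranks in one-criterion variance analysis.'' \emph{Journal of the American Statistical Association}, 47, 583--621.

\bibitem[Landau(1953)]{Landau53}
Landau, H.~G. (1953), ``On dominance relations and the structure of animal societies: III.'' \emph{Bulletin of Mathematical Biophysics}, 15, 143--148.

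\bibitem[Mao et~al.(2019)]{MWW19}
Mao, T., B.~Wang, and R.~Wang (2019), ``Sums of standard uniform random variables.'' \emph{Journal of Applied Probability}, 56, 918--936.

\bibitem[Miller et~al.(2003)]{MRS03}
Miller, M., C.~Rodger, and R.~Simanjuntak (2003), ``Distance magic labelings of graphs.'' \emph{Australasian Journal of Combinatorics}, 28, 305--315.

\bibitem[Zuckerman et~al.(2009)]{ZPR09}
Zuckerman, M., A.~D. Procaccia, and J.~S. Rosenschein (2009), ``Algorithms for the coalitional manipulation problem.'' \emph{Artificial Intelligence}, 173, 392--412.

\end{thebibliography}

\appendix

\section{Proofs for the relaxed problem}

\subsection{The slack of sorted instances}

\begin{proof}[Proof of Proposition~\ref{pr:half}]
Let $f(x)=s_r/p_r-\frac12$ for $x\in(P_{r-1},P_r]$. Then $f$ is nondecreasing. The function $y\mapsto\int_0^y(f(x)-x)\,dx$ equals $D_r\ge0$ at $y=P_r$ and is concave between these points. Hence
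\begin{equation}\label{eq:maj}
\int_0^y f(x)\,dx\ \ge\ \int_0^y x\,dx\qquad\text{for all }y\in[0,n].
\end{equation}

Let $A=\bigcup_{r\in I}(P_{r-1},P_r]$, and let $\varphi(x)$ be the length of $A\cap[0,x]$. Since $\int_A\varphi=p(I)^2/2$,
\[
\sigma(I)=\int_A\bigl(f(x)-\varphi(x)\bigr)\,dx,\qquad
\inv_p(I)=\int_A\bigl(x-\varphi(x)\bigr)\,dx .
\]
So we must show that $\int_Af\ge\frac12\int_A(x+\varphi(x))\,dx$.

Let $\psi$ be the least concave majorant of $\varphi$ on $[0,n]$. It is piecewise linear and agrees with $\varphi$ at the endpoints of its pieces. Its derivative $h$ is nonnegative and nonincreasing. Integration by parts gives
\[
\int_Af-\int_0^n hf=\int(\psi-\varphi)\,df\ge0 .
\]
Since $h$ is a nonnegative combination of indicators of intervals $[0,y]$, inequality \eqref{eq:maj} gives $\int_0^n hf\ge\int_0^n xh(x)\,dx$.

Consider a linear piece $[y,z]$ of $\psi$. Let $A'=A\cap[y,z]$ have length $\mu$. Then $\int_y^z h=\mu$, so $\int_y^z xh(x)\,dx=\mu(y+z)/2$. On the other hand,
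\[
\int_{A'}x\,dx\le\mu\Bigl(z-\frac\mu2\Bigr),\qquad
\int_{A'}\varphi=\mu\Bigl(\varphi(y)+\frac\mu2\Bigr)\le\mu\Bigl(y+\frac\mu2\Bigr).
\]
Thus $\int_y^z xh(x)\,dx\ge\frac12\int_{A'}(x+\varphi(x))\,dx$. Summing over the pieces completes the proof.
\end{proof}

\subsection{Balanced arrays}

Throughout this subsection $m_r\ge2$ for all $r$, so every row has at least six cells. Write $\val(a)$ for the value in cell $a$. For $g\in[M-1]$, a \emph{$g$-array} is an array in which $g$ occurs twice, $g+1$ occurs four times, and every other value occurs three times. Raising a cell of value $g$ by one turns a balanced array into a $g$-array. Lowering any cell of value $g+1$ by one turns a $g$-array into a balanced array.

Let $g,h\in[M-1]$. A \emph{step} from $g$ to $h$ through row $r$ is an ordered pair $(a,b)$ of distinct cells of $r$ with $\val(a)=g+1$ and $\val(b)=h$. We say that the step \emph{enters} by $a$. To \emph{perform} it is to lower $a$ and raise $b$ by one. This turns a $g$-array into an $h$-array with the same row sums. A \emph{path} is a sequence of steps through distinct rows, each starting where the previous one ends. Because the rows are distinct, the steps of a path can be performed one after another.

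\begin{lemma}\label{lem:path}
Let $1\le x\le M-2$. Every $x$-array has a path from $x$ to $x+1$.
\end{lemma}

\begin{proof}
Suppose that some $x$-array has no such path. This array is fixed for the whole proof.

A \emph{tree} is a rooted tree with root $x$ and vertex set contained in $[M-1]$, in which each edge is labeled by a step from the parent to the child, and the steps from the root to any vertex form a path. Different branches may use the same row. For $S\subseteq[M-1]$ and a set $F$ of rows, an \emph{$(S,F)$-tree} is a tree that contains $S$ and uses no row of $F$.

When such a tree exists, let $U=U(S,F)$ consist of $M$ and all vertices of all $(S,F)$-trees. Then $S\subseteq U$ and $x+1\notin U$. Enlarging $S$ or $F$ can only shrink $U$. An \emph{end} of $U$ is an element $g<M$ of $U$ with $g+1\notin U$. A cell $a$ is \emph{exposed} if $\val(a)-1\in U$.

\medskip
\noindent\textbf{Step 1: rows with a value outside $U$.}
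Let $r\notin F$, and let $b$ be a cell of $r$ with $\val(b)\notin U$. Then:
\begin{enumerate}
\item[(i)] an $(S,F)$-tree that does not use $r$ contains no vertex $\val(a)-1$ with $a\ne b$ a cell of $r$;
\item[(ii)] every step through $r$ in an $(S,F)$-tree enters by $b$.
\end{enumerate}
Indeed, if either statement fails, some $(S,F)$-tree has a vertex $\val(a)-1$, with $a\neq b$ in $r$, whose path from the root avoids $r$. We can attach $\val(b)$ to this vertex by the step $(a,b)$. This contradicts $\val(b)\notin U$.

Call $r\notin F$ \emph{blocked} if it has a cell $b$ such that $\val(b)-1$ is an end. We claim that all other cells of a blocked row have values in $U$; we call them its \emph{inner} cells. Suppose that $a\ne b$ is a cell of $r$ with $\val(a)\notin U$, and take an $(S,F)$-tree containing $\val(b)-1$. By (i), with the roles of $a$ and $b$ exchanged, this tree has a step through $r$. By (ii), that step enters both by $a$ and by $b$, which is impossible.

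\medskip
\noindent\textbf{Step 2: an extremal choice.}
Call $(S,F)$ \emph{good} if an $(S,F)$-tree exists, $x\in S$, $|S|>|F|$, and, with respect to $U(S,F)$,
\begin{itemize}
\item every element of $S$ is an end, and
\item every row of $F$ has at most one exposed cell.
\end{itemize}
The last two properties persist when $U$ shrinks, as long as it still contains $S$. The pair $(\{x\},\varnothing)$ is good. Choose a good pair with $e=|S|$ as large as possible.

If $U$ had an end $g\notin S$, then $(S\cup\{g\},F)$ would be good. So $S$ is the set of all ends. Since $M\in U$, the set $U$ consists of exactly $e+1$ maximal intervals of integers, which we call \emph{runs}.

\medskip
\noindent\textbf{Step 3: there are many unused blocked rows.}
Consider the cells with values $g+1$, $g\in S$. The value $x+1$ is among these values and $x$ is not, so there are $3e+1$ such cells. All are exposed, so at most $|F|\le e-1$ of them lie in rows of $F$. By Step~1 the others lie in distinct blocked rows. Hence there are at least $2e+2$ blocked rows.

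Fix an $(S,F)$-tree $\mathcal T$ whose leaves all belong to $S$. At most $e-1$ of its edges start at a vertex of $S$. To see this, follow such an edge downwards until a vertex of $S$ is first reached. That vertex is not the root, and it determines the edge, which leads towards it from its nearest proper ancestor in $S$.

By (ii), every step of $\mathcal T$ through a blocked row starts at a vertex of $S$. Therefore at least $e+3$ blocked rows are not used by $\mathcal T$. Call them \emph{free}.

\medskip
\noindent\textbf{Step 4: two free rows meet in one run.}
We claim that there are distinct free rows $\ell$ and $r$ with inner cells whose values $v<v'$ lie in the same run.

Suppose not. Then, in each run, the inner cells of free rows either all belong to one row or all have the same value. In the second case there are at most three of them, because $x+1\notin U$. Let a run of the first kind give weight $1$ to its row. Let every other run give weight $1/3$ to the row of each of these cells. A free row has at least three inner cells, so it receives weight at least $1$. Each run gives weight at most $1$. Thus $e+3\le e+1$, a contradiction.

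\medskip
\noindent\textbf{Step 5: a larger good pair.}
Put $F'=F\cup\{r\}$. The tree $\mathcal T$ is an $(S,F')$-tree, so $U'=U(S,F')$ is defined.

We have $v\in U'$. Indeed, $v\le M-1$, and if $v$ is not already in $\mathcal T$, it can be attached to a vertex of $S$ by a step through the unused row $\ell$.

By (i), no inner cell of $r$ is exposed with respect to $U'$. So $r$ has at most one exposed cell with respect to $U'$, and $v'-1\notin U'$. It follows that $U'$ has an end $g$ with $v\le g\le v'-2$. Since $g+1\in U$, we have $g\notin S$. The pair $(S\cup\{g\},F')$ is good, which contradicts the maximality of $e$.
\end{proof}

Let $\mathbf e_r$ denote the $r$th unit vector.

\begin{lemma}\label{lem:transfer}
Let a balanced array have row sums $t$, and let $i\ne j$. If some value in row $j$ exceeds some value in row $i$, then there is a balanced array with row sums $t+\mathbf e_i-\mathbf e_j$.
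\end{lemma}

\begin{proof}
Let row $i$ contain $x$ and row $j$ contain $y>x$. Raise that cell of row $i$. We now have a $g$-array with row sums $t+\mathbf e_i$ in which row $j$ contains $y>g$, namely for $g=x$. We use induction on $y-g$.

If $y=g+1$, lower the cell of value $y$ in row $j$, and we are done. Otherwise $g\le M-2$, and Lemma~\ref{lem:path} gives a path from $g$ to $g+1$. If the path uses row $j$, perform the steps that precede the step through $j$, and then lower the cell by which that step enters. The result is balanced and has the required sums. If the path avoids row $j$, perform all its steps. The result is a $(g+1)$-array with row sums $t+\mathbf e_i$ in which row $j$ still contains $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:array}]
For fixed $m$, only finitely many integer vectors $t$ make $(m,t/3)$ admissible. We use downward induction on $\Phi(t)=\sum_r t_r^2/m_r$. Relabel the rows so that $(m,t/3)$ is sorted, and let $\sigma$, $D_r$ and $B_r$ refer to this instance.

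If all $D_r$ vanish, give row $r$ three copies of each element of $B_r$.

Otherwise let $i$ be the first index with $D_i>0$, and let $j$ be the first index after $i$ with $D_j=0$. Put $t'=t-\mathbf e_i+\mathbf e_j$. The slack decreases only for sets $I$ with $i\in I$ and $j\notin I$, and then by $1/3$. Such a set has positive slack: by the choice of $i$ and $j$ if it is a prefix, and by Proposition~\ref{pr:half} if it is not. Since $3\sigma(I)$ is an integer, $(m,t'/3)$ is admissible.

From $t_i/m_i\le t_j/m_j$ we get
\[
\Phi(t')-\Phi(t)=\frac{2t_j+1}{m_j}-\frac{2t_i-1}{m_i}>0 .
\]
By induction there is a balanced array with row sums $t'$. In it, the average value of row $j$ is strictly greater than that of row $i$. Lemma~\ref{lem:transfer} now gives a balanced array with row sums $t$.
\end{proof}

\section{Proofs for the cases beyond divisibility}

\begin{proof}[Proof of Proposition~\ref{pr:res}]
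Write $P=5j+\rho$, so that $|\rho|\le2$ and $j\ge4$. Let $d$ be one of the five integers with $-4\le d\le5$ and $d\equiv\rho\pmod2$. Put $u=(\rho-d)/2$ and $w=(\rho+d)/2$. Then $|u|,|w|\le3$ and $u+w=\rho$. Define
\[
L=T_1\cup\dots\cup T_j\ \cup\ \{5i:1\le i\le j+u\}\ \cup\ \{5i-4:1\le i\le j+w\}.
\]
This set has $5j+u+w=P$ elements and satisfies (2). It lies between $[5j-15]$ and $[5j+15]$, which gives (1). Comparing both $L$ and $[P]$ with $[5j]$, we get
\[
\sm L-\binom{P+1}{2}
=\frac{5u(u+1)}2+\frac{5w(w+1)}2-4w-\frac{\rho(\rho+1)}2
=\frac{3\rho^2+5d^2}{4}-2d .
\]
For the five choices of $d$, in increasing order, the values are
\[
\begin{array}{c|ccccc}
\rho=0 & 28&9&0&1&12\\
\rho=\pm1 & 18&4&0&6&22\\
\rho=\pm2 & 31&12&3&4&15
\end{array}
\]
Each line contains every residue modulo $5$, which gives (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wide}]
We may assume that $k\ge2$ and that the instance is sorted. Put $M=\lfloor(n+1)/5\rfloor$. The triples contained in $[n]$ are $T_1,\dots,T_M$, and $5M\ge n-3$.

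\medskip
\noindent\textbf{Step 1: setting the residues.}
For $1\le r<k$, apply Proposition~\ref{pr:res} to $P_r$ and the residue class of $D_r$. Let $L_r$ be the resulting set, let $j_r$ be the integer nearest to $P_r/5$, and put $\tau_r=\sm L_r-\binom{P_r+1}{2}$. Also put
\[
L_0=\varnothing,\quad L_k=[n],\quad j_0=0,\quad j_k=M,\quad \tau_0=\tau_k=0 .
\]
All sizes exceed $34$, so $L_0\subseteq L_1\subseteq\dots\subseteq L_k$. The sets $A_r=L_r\setminus L_{r-1}$ therefore partition $[n]$, and $|A_r|=p_r$.

Let $E_r=D_r-\tau_r$. Since $D_r\ge31$ for $1\le r<k$, each $E_r$ is a nonnegative multiple of $5$, and $E_0=E_k=0$. By Observation~\ref{obs:id},
\begin{equation}\label{eq:need}
s_r=\sm A_r+E_r-E_{r-1}.
\end{equation}

Of the triples $T_1,\dots,T_M$, the part $A_r$ contains those $T_v$ with $j_{r-1}<v\le j_r$ and is disjoint from the others. Let $m_r=j_r-j_{r-1}$ be their number. Since $|5j_r-P_r|\le2$ for $r<k$ and $5M\ge n-3$,
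\begin{equation}\label{eq:m}
5m_r\ge p_r-4\quad(r<k),\qquad 5m_k\ge p_k-5 .
\end{equation}
In particular, $m_r\ge2$ for all $r$.

\medskip
\noindent\textbf{Step 2: the relaxed instance.}
Define the integers
\[
t_r=3\sum_{v=j_{r-1}+1}^{j_r}v+\frac{E_r-E_{r-1}}5 .
\]
By Observation~\ref{obs:id}, the slack of a set $I$ in $(m,t/3)$, multiplied by $15$, equals
\[
Q(I)=15\inv_m(I)+\Delta E(I).
\]
For a prefix we have $Q([r])=E_r\ge0$, and $Q([k])=0$.

Suppose that $I$ is not a prefix, and let $q\ge1$ be its number of inversions. Each maximal interval of $I$ that starts at some $r>1$ gives the inversion $(r-1,r)$. So $I$ has at most $q+1\le2q$ maximal intervals. Each contributes at most $31$ to $\Delta\tau(I)$, by telescoping. By Observation~\ref{obs:id} and Proposition~\ref{pr:half},
\[
\Delta E(I)=\sigma(I)-\inv_p(I)-\Delta\tau(I)\ \ge\ -\tfrac12\inv_p(I)-62q .
\]
For each inversion $(u,r)$ we have $u<k$, so \eqref{eq:m} and $p_u,p_r\ge64$ give
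\[
15m_um_r-\tfrac12p_up_r\ \ge\ \tfrac35(p_u-4)(p_r-5)-\tfrac12p_up_r
=\tfrac1{10}(p_u-24)(p_r-30)-60\ \ge\ 76 .
\]
Hence $Q(I)\ge76q-62q>0$. Thus $(m,t/3)$ is admissible.

\medskip
\noindent\textbf{Step 3: implementation.}
By Proposition~\ref{pr:array} and Observation~\ref{obs:impl}, the set $T_1\cup\dots\cup T_M$ has a partition $C_1,\dots,C_k$ with $|C_r|=3m_r$ and
\[
\sm C_r=5t_r-6m_r=\sum_{v=j_{r-1}+1}^{j_r}\sm T_v+E_r-E_{r-1}.
\]
In each $A_r$, replace its $m_r$ triples by $C_r$. The result is again a partition of $[n]$ with sizes $p_r$. By \eqref{eq:need}, its sums are $s_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity was noted in Section~\ref{sec:def}. Let $(p,s)$ be integral, admissible and sorted. Call an index $r$ \emph{narrow} if $1\le r<k$ and $D_r\le30$.

For each narrow $r$, let $W_r=\{P_r-4,\dots,P_r+6\}$. This set consists of the last five elements of $B_r$ and the first six elements of $B_{r+1}$, and these sets are pairwise disjoint. The sums of the five-element subsets of $W_r$ take every integer value from their minimum to that minimum plus $30$, as one sees by raising one element by one at a time. Give part $r$ five elements of $W_r$ whose sum exceeds the minimum by $D_r$. Give the other six elements to part $r+1$.

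Cutting after every narrow index divides $[k]$ into intervals. Fix one of them, $G=\{\alpha,\dots,\beta\}$. Then $D_{\alpha-1},D_\beta\le30$, including when $\alpha=1$ or $\beta=k$. For $r\in G$, let $B'_r$ be what remains of $B_r$ after all the sets $W_i$ are removed, and put $p'_r=|B'_r|$. The sets $B'_r$, $r\in G$, are consecutive and form an interval $J$.

We complete the parts in $G$ using the numbers of $J$. By Observation~\ref{obs:id}, part $r$ still needs $p'_r$ numbers with sum
\[
\sm B'_r+D'_r-D'_{r-1},
\]
where $D'_{\alpha-1}=D'_\beta=0$ and $D'_r=D_r$ for $\alpha\le r<\beta$. If $\alpha=\beta$, give all of $J$ to part $\alpha$.

Suppose that $\alpha<\beta$. Translate $J$ so that it starts at $1$, and adjust the required sums accordingly. This gives an integral instance with parts indexed by $G$. Its slack function is
\[
\sigma'(I)=\inv_{p'}(I)+\Delta D'(I),\qquad I\subseteq G,
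\]
where inversions are taken inside $G$. In particular, $\sigma'(G)=0$. Part $\alpha$ has lost at most six elements, part $\beta$ at most five, and the other parts none. So $p'_r\ge64$ for all $r\in G$.

Let $I$ be a nonempty proper subset of $G$. If $I=\{\alpha,\dots,r\}$, then $\sigma'(I)=D_r\ge31$, because $r$ is not narrow.

Otherwise put $\tilde I=[\alpha-1]\cup I$ and $Z=\inv_p(\tilde I)$. The inversions of $\tilde I$ are exactly the inversions of $I$ inside $G$, and there is at least one. Hence
\[
Z\ge70^2,\qquad \inv_{p'}(I)\ge\Bigl(\frac{64}{70}\Bigr)^2Z\ge\frac34Z .
\]
By Observation~\ref{obs:id} and Proposition~\ref{pr:half},
\[
D_{\alpha-1}+\Delta D(I)=\sigma(\tilde I)-Z\ge-\tfrac12Z .
\]
Also $\Delta D'(I)\ge\Delta D(I)-D_\beta$. Combining these bounds,
\[
\sigma'(I)\ \ge\ \tfrac34Z-\tfrac12Z-D_{\alpha-1}-D_\beta\ \ge\ \tfrac14\cdot70^2-60\ >\ 31 .
\]
So Proposition~\ref{pr:wide} applies to the instance on $J$. Doing this for every interval $G$ completes the partition of $[n]$.
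\end{proof}

\end{document}
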